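\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{THE ENERGY DEPENDENCE OF THE HBT RADII OF QUARK AND GLUON JETS\\
FROM THE LUND AREA LAW IN e$^+$e$^-$ COLLISIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy dependence of the HBT radii of jets is derived analytically in the longitudinal Lund string model, with exact energy-momentum conservation and the Andersson--Hofmann interference of identical pions. The radius defined with the invariant momentum difference obeys $R^2=R_\infty^2-K/\ln(W/W_0)$ up to power corrections, where $W$ is an explicit jet scale. We prove that $K>0$ and that the three constants are the same for quark and gluon jets. The radius defined with the c.m.\ three-momentum difference has no logarithmic term. It tends to $R_\infty/\sqrt2$ in 2-jet events, and to $R_\infty$ times an explicit function of the jet angles in 3-jet events. With either definition the gluon jet has a smaller radius than the leading quark jet at high energy, although no size is assigned to either parton.
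\end{abstract}

\section{Introduction}

Intensity interferometry began as a way of measuring stars \cite{hbt}, and the same Bose--Einstein effect was soon seen for pions \cite{gglp}. The width of the enhancement of identical pion pairs at small momentum difference defines the HBT radius.

In e$^+$e$^-$ collisions the pions come from a colour field stretched between a quark and an antiquark. The Lund model treats this field as a string, a hard gluon as a kink on it, and its decay by an area law \cite{ags,sj}. Andersson and Hofmann showed that the area law itself produces an HBT correlation \cite{ah}. Andersson and Ringn\'er developed this mechanism and studied it by simulation \cite{ar}.

The measured radii vary little between 10 and 91 GeV. Alexander accounted for this phenomenologically by treating jets as independent sources \cite{alex}. CLEO \cite{cleo} and a DELPHI analysis \cite{delphi} found no significant difference between quark and gluon jets. Chen \emph{et al.}\ \cite{chen} simulated jets with Jetset7.4 at eight energies from 30 to 170 GeV, using the three-momentum difference of the pions. They reported energy-independent radii, larger for quark jets than for gluon jets, and interpreted them as intrinsic properties of the partons. The Bose--Einstein routine of that generator takes a radius as input \cite{ls}, so such a simulation cannot explain why the radius is constant.

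Is the radius constant when it is an output of the dynamics? If not, what law does it follow, and what separates quarks from gluons? We answer these questions within the longitudinal string model. To our knowledge the laws obtained below are new. We build on the factorization of the area law into clusters and on the recursion for its normalization \cite{ags,as}. A recent probabilistic treatment of the conservation constraints is given in Ref.~\cite{menzo}.

Section 2 defines the model and the radii. Section 3 treats 2-jet events and Section 4 treats 3-jet events. Section 5 collects the conclusions and their limits.

\section{The string model of jets and the HBT correlation function}

\paragraph{The area law.}
We use light-cone momenta with $p^+p^-=p^2$, $d^2p=dp^+dp^-$, and units of GeV. A straight string with momentum $(W^+,W^-)$ and $s=W^+W^-$ decays into hadrons $1,\dots,n$, ranked from the $+$ end, with probability
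\begin{equation}
dP=\frac1{g(s)}\prod_{i=1}^n\Big[\mu(dm_i^2)\frac{dp_i^+}{p_i^+}\Big]\,
\delta^2\Big(W-\sum_ip_i\Big)e^{-bA},\qquad A=\sum_{j\le i}p_j^-p_i^+ .
\label{area}
\end{equation}
The function $g(s)$ normalizes the sum over $n$. The hadron spectrum $\mu$ is any finite measure on a bounded interval $[m^2,m_{\max}^2]$, with an atom $N_\pi$ at the squared pion mass $m^2$. The Lund parameter $a$ is fixed by normalizing
\begin{equation}
f(z)=\frac{(1-z)^a}{z}\int\mu(d\sigma)\,e^{-b\sigma/z}
\end{equation}
to one on $(0,1)$. We assume $a\ge0$. Transverse momentum relative to the string is not generated, and only direct pions are used.

Let $G(d^2P)$ be the weight $\prod_i[\mu(dm_i^2)\,dp_i^+/p_i^+]e^{-bA}$, summed over all sequences with total momentum in $d^2P$, the empty one included. Then
\[
G(d^2P)=\delta^2(P)\,d^2P+g(P^+P^-)\,d^2P .
\]
At small argument $g$ is read as a measure. When a sequence $L$ is followed by a sequence $R$, the area is
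\begin{equation}
A=A_L+A_R+P_L^-P_R^+ .
\label{join}
\end{equation}

Each break-up creates $u\bar u$ or $d\bar d$ with equal probability, and $\mu$ does not depend on these flavours. Two hadrons of the pion species then form a like-sign charged pair with probability $1/8$ if they are not adjacent in rank, and never if they are adjacent. They form a $\pi^0\pi^0$ pair with a fixed probability, whether adjacent or not. The pair made of the first and the last hadron can be an exception, but it will prove negligible.

\paragraph{The correlation function.}
Consider identical pions $1,2$ with rapidities $Y+\eta$ and $Y-\eta$, separated in rank by a system $I$. In the rest frame of the pair let $P_I=(\alpha,\beta)$ and $E_I=(\alpha+\beta)/2$. The pair mass is $M=2m\cosh\eta$ and the invariant momentum difference is $Q=2m|\sinh\eta|$. In this frame the cluster $(1,I,2)$ has
\begin{equation}
P^+=\alpha+M,\qquad P^-=\beta+M,\qquad \sigma=P^+P^- .
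\end{equation}
Its area is $A_I+A'$, where
\begin{equation}
A'=2m^2+m^2e^{-2\eta}+me^{-\eta}(\alpha+\beta).
\end{equation}
Exchanging the pions reverses $\eta$. This changes the area by $|\Delta A|=2\kappa Qr$, where $\kappa$ is the string tension and
\begin{equation}
r=(E_I+M/2)/\kappa
\end{equation}
measures the separation of the pions along the string. The interference of the two orderings gives the pair the weight \cite{ah,ar}
\begin{equation}
1+\frac{\cos(\Delta A/2\kappa)}{\cosh(b\Delta A/2)}
=1+\frac{\cos Qr}{\cosh b\kappa Qr}=2-\nu\,Q^2r^2+O(Q^4),
\label{weight}
\end{equation}
with $\nu=(1+b^2\kappa^2)/2$. We keep only this two-particle exchange. The correlation function $C_2(Q)$ is the mean of (\ref{weight}) over the pairs with the given $Q$.

The jet at the $+$ end contains the pairs with $Y>0$. Let $N_F(\eta)$ be their mean number per unit $\eta$, each pair being counted with a factor $F(r)$. Matching (\ref{weight}) to $1+\exp(-R^2Q^2)$ at small $Q$ defines the invariant radius
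\begin{equation}
R^2=\nu\,N_{r^2}(0)/N_1(0).
\label{Rdef}
\end{equation}

Reference \cite{chen} uses the three-momentum difference $\tilde Q$ instead. In the c.m.\ frame $\tilde Q=QV(Y)$, where $V=\cosh Y$ for 2-jet events. At small fixed $\tilde Q$ we have $d\eta=d\tilde Q/(2mV)$. The same matching therefore defines
\begin{equation}
\tilde R^2=\nu\,\frac{\int_{Y>0}V^{-3}\,dN_{r^2}}{\int_{Y>0}V^{-1}\,dN_1},
\label{Rtdef}
\end{equation}
where $dN_F$ is the distribution of $N_F(0)$ in $Y$.

Below, $\delta$ is a positive exponent that may decrease from line to line. ``Negligible'' means smaller than every power of $s$.

\section{The source radii inside jets of 2-jet events}

We first count the pairs on a general straight string. A 2-jet event is the case $W^+=W^-=\sqrt s$.

\paragraph{The jet end as a renewal process.}
Let the hadrons of an initial sequence $L$ take successive fractions $z_i$ of the remaining $+$ momentum, leaving $X=W^+\prod_i(1-z_i)$. Then $A_L+P_L^-X=\sum_im_i^2/z_i$. Hence the weight
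\begin{equation}
G(d^2P_L)\,e^{-bP_L^-X}(X/W^+)^a
\label{renew}
\end{equation}
is a sum of products $\prod_if(z_i)dz_i$. Its distribution in $t=\ln(W^+/X)$ is the renewal measure
\[
U(dt)=\sum_{n\ge0}p^{*n}(dt)=\delta(t)\,dt+u(t)\,dt ,
\]
where $p$ is the density of $-\ln(1-z)$ under $f$.

The density $p$ is smooth, flat at $t=0$, and decays as $e^{-(a+1)t}$ together with its derivatives. Its Laplace transform $\tilde p(\omega)$ is thus analytic for ${\rm Re}\,\omega>-a-1$ and decays rapidly on vertical lines. On ${\rm Re}\,\omega\ge0$ it equals one only at $\omega=0$. Moving the inversion contour of $\tilde p/(1-\tilde p)$ past this pole gives the standard estimates \cite{feller}
\begin{equation}
u(t)=\rho+O(e^{-\gamma t}),\qquad
U([0,T])=\rho\,(T+c_0)+O(e^{-\gamma T})
\label{U}
\end{equation}
for some $\gamma>0$. Here $1/\rho=\int tp\,dt$ and $c_0=\frac\rho2\int t^2p\,dt$. The second estimate also holds for $T<0$, where its left side is zero.

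Integrating (\ref{renew}) over $P_L^-$ and putting $y=1/(e^t-1)$ gives
\begin{equation}
\int g(s)e^{-bys}ds=y^{-1}(1+1/y)^a\,u\big(\ln(1+1/y)\big).
\label{lap}
\end{equation}
Taking $y=1/s$ shows that $\int_0^sg=O(s^{a+1})$.

\paragraph{Large areas are negligible.}
We next show that $g(s)$ and $g(s)N_1(\eta)$, for $|\eta|\le1$, are bounded by a power of $s$ at large $s$. Let $\lambda$ be the K\"all\'en function. The two-body phase space is $2/\sqrt\lambda$, which is bounded away from threshold. The three-body phase space is
\[
\int_{s_-}^{s_+}\frac{4\,ds_{12}}{\sqrt{\lambda(s_{12},m_1^2,m_2^2)\,\lambda(s,s_{12},m_3^2)}}
\le\frac{\pi}{(m_1m_2m_3\sqrt s)^{1/2}}\le\frac{\pi}{m^2}.
\]
This follows because the two $\lambda$'s are at least $4m_1m_2(s_{12}-s_-)$ and $4m_3\sqrt s\,(s_+-s_{12})$.

In a longer sequence, integrate three hadrons against the delta function in (\ref{area}) and delete them from $A$. The deletion can only lower $A$. The remaining hadrons have total weight at most
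\[
G([0,W^+]\times[0,W^-])=1+\int_0^sg(s')\ln(s/s')\,ds' ,
\]
which grows at most as a power. For $gN_1$, treat the pair as one of the three particles, with mass $M$. Its ranks can be chosen in at most $n^2\le s/m^2$ ways. This proves both bounds.

The same bounds hold with $b$ replaced by $b/2$, which only increases $a$. Write $e^{-bA}=e^{-bA/2}e^{-bA/2}$. It follows that sequences with $A\ge{\rm const}\cdot\ln^2s$ contribute negligibly to $gN_F$, for any polynomially bounded $F$.

\paragraph{The normalization.}
The growth $g\sim s^a$ is well known \cite{ags,as}. We need it with an error estimate.

Removing a first system with squared mass $\sigma$ and fraction $z$ leaves a squared mass $s_R=(1-z)(s-\sigma/z)$. The Jacobian satisfies
\begin{equation}
\Big|\frac{ds_R}{d\ln z}\Big|=\sqrt{\lambda(s,\sigma,s_R)}\ge\frac s2
\qquad\text{if }\ \sqrt\sigma+\sqrt{s_R}\le\sqrt{s/2}.
\label{jac}
\end{equation}
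For $s>m_{\max}^2$, Eq.~(\ref{join}) gives
\[
g(s)=\int\mu(d\sigma)\int\frac{dz}z\,e^{-b\sigma/z}g(s_R).
\]
The region $z<s^{-1/4}$ is negligible because of the exponential. To see this, use the power bound on $g$ where $s_R$ is large, and (\ref{jac}) where it is bounded.

In the remaining region write $s_R=(1-\zeta)s$. Then $\zeta-z=O(s^{-3/4})$ and $d\zeta/dz=1+O(s^{-1/2})$. The function $e^{-b\sigma/z}/z$ and its derivative are bounded. Replacing $z$ by $\zeta$ in the weight therefore costs $O(s^{-3/2}\int_0^sg)=O(s^{a-1/2})$.

Thus $h(T)=e^{-aT}g(e^T)$ satisfies $h=p*h+w$. Here $w$ is a finite signed measure on $T\ge\ln m^2$, with density $O(e^{-T/2})$ at large $T$. Iteration gives $h=w+u*w$, and (\ref{U}) yields
\begin{equation}
g(s)=C\,s^a\,[1+O(s^{-\delta})].
\label{g}
\end{equation}
The limit $y\to0$ of (\ref{lap}) fixes $C=\rho\,b^{a+1}/\Gamma(a+1)>0$.

\paragraph{The number of pairs.}
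Define
\begin{align}
\Phi(\sigma)&=\int_0^1\frac{dz}z(1-z)^ae^{-b\sigma(1-z)/z},\\
k(\sigma)&=\ln\frac{\sqrt\sigma}m-\frac1{\Phi(\sigma)}\int_0^1\frac{dz}z(1-z)^ae^{-b\sigma(1-z)/z}\ln z,\\
d\Lambda_\eta&=G_I(d\alpha\,d\beta)\,e^{-bA'}\,\Phi(\sigma).
\end{align}
Here $G_I=G$ for neutral pairs. For like-sign pairs $G_I$ is $G$ without its atom at $P=0$. The measure $\Lambda_\eta$ does not depend on the energy. All its moments are finite, since $G$ grows as a power and $e^{-bA'}$ decays exponentially.

We claim that, uniformly for $W^\pm\ge s^{1/4}$ and $|\eta|\le1$, and for polynomially bounded $F$,
\begin{equation}
N_F(\eta)=B\int d\Lambda_\eta\,F(r)\Big[\ln\frac{W^+}m+c_0-k(\sigma)\Big]+O(s^{-\delta}).
\label{count}
\end{equation}
The constant $B$ is $2\rho N_\pi^2$ times the flavour probability of the pair.

To prove this, write the event as $(L,1,I,2,R)$. Put $X=W^+-P_L^+$ and $s'=X(W^--P_L^-)$. The cluster takes a fraction $z=P^+e^Y/X$, so $dY=dz/z$, and $Y>0$ means $zX>P^+$. By (\ref{join}),
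\[
N_F=\frac B\rho\int G_I(d\alpha\,d\beta)\,e^{-bA'}F(r)\,J,
\]
\begin{equation}
J=\frac1{g(s)}\int G(d^2P_L)\,e^{-bP_L^-X}\int_{P^+/X}^1\frac{dz}z\,
e^{-b\sigma(1-z)/z}\,g\big((1-z)(s'-\sigma/z)\big),
\label{J}
\end{equation}
apart from the term with $R$ empty, which requires $s'=\sigma$.

Set $D=\ln^2s$. Since large areas are negligible, we may impose $\alpha+\beta\le D$ and $P_L^-X\le D$. Then $\sigma=O(D^2)$. Since $X>2m$, we also have
\[
s'=XW^-[1+O(D/W^-)]\ge m\,s^{1/4}.
\]
This excludes an empty $R$, and with it the flavour exception of Section 2.

Split the $z$ integral in (\ref{J}) into three parts, with $s_R$ denoting the argument of $g$.
\begin{itemize}
\item The part $z<s'^{-1/4}$ is negligible, as before.
\item Elsewhere $s_R=(1-z)s'[1+O(\sigma s'^{-3/4})]$. The part with $s_R\le\sqrt{s'}$ is $s'^a\,O(s'^{-(a+1)/2})$, by (\ref{jac}) and the bound on $\int g$.
\item In the rest, Eq.~(\ref{g}) applies.
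\end{itemize}
The first two bounds also hold with $g(s_R)$ replaced by $C(1-z)^as'^a$. The $z$ integral divided by $g(s)$ is therefore
\[
\Big(\frac X{W^+}\Big)^a\Big[\int_{P^+/X}^1\frac{dz}z(1-z)^ae^{-b\sigma(1-z)/z}+O(s^{-\delta})\Big].
\]

The integral over $L$ now has the weight (\ref{renew}). Its total mass on $X>2m$ is $O(\ln s)$, so the error remains a power. In the main term the two restrictions can be lifted. Indeed, outside them half of the exponent in $e^{-bA'}e^{-bP_L^-X}$ supplies a negligible factor, while the other half integrates to at most a power of $s$. We may thus replace $J$ by
\[
\int_0^1\frac{dz}z(1-z)^ae^{-b\sigma(1-z)/z}\;U\big([0,\ln(zW^+/P^+)]\big).
\]
Insert (\ref{U}). The remainder is $O((P^+/W^+)^\gamma)$, which integrates to $O(s^{-\delta})$. Finally, $\Lambda_\eta$, $r$ and $\sigma$ are symmetric under $\alpha\leftrightarrow\beta$, so $\ln P^+$ may be replaced by $\frac12\ln\sigma$. This proves (\ref{count}).

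\paragraph{The invariant radius.}
Let averages refer to $\Lambda_0$ normalized to one, and put
\begin{equation}
R_\infty^2=\nu\av{r^2},\qquad
K=\nu\,{\rm Cov}(r^2,k),\qquad
W_0=m\,e^{\av k-c_0}.
\label{const}
\end{equation}
Equations (\ref{Rdef}) and (\ref{count}) give our first result,
\begin{equation}
\boxed{\ R^2=R_\infty^2-\frac{K}{\ln(W/W_0)}+O(s^{-\delta})\ }
\label{law}
\end{equation}
with $W=W^+$, that is, $W=\sqrt s$ in 2-jet events. No further inverse powers of the logarithm occur. Choosing $F$ equal to the weight (\ref{weight}) and adding the terms $\pm\eta$ gives the whole function $C_2(Q)$ for $|\eta|\le1$ to the same accuracy.

\paragraph{The sign of $K$.}
We prove that $K>0$ for every spectrum $\mu$ and for both kinds of pair. We use a standard fact: if the ratio of two probability densities is nondecreasing, every increasing function has at least as large a mean under the numerator. The inequality is strict if the function is strictly increasing and the densities differ.

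First, $k(\sigma)$ is strictly increasing. Let $q(\tau)=(e^\tau-1)^a$ for $\tau>0$ and $q=0$ otherwise. Consider the symmetric density proportional to
\[
q(\tau)q(\tau')\exp\big(\tau+\tau'-b\sigma e^{\tau+\tau'}\big).
\]
Integration over $\tau'$ gives a marginal proportional to $(1-e^{-\tau})^ae^{-b\sigma e^\tau}$. This is the weight in $\Phi$, with $z=e^{-\tau}$. Hence $2k(\sigma)+\ln m^2$ is the mean of $v=\ln\sigma+\tau+\tau'$, whose density is proportional to
\[
\exp(v-be^v)\,(q*q)(v-\ln\sigma).
\]
For $a\ge0$ the function $q$ is log-concave, and therefore so is $q*q$ \cite{prekopa}. For $\sigma_2>\sigma_1$ the ratio of the two densities of $v$ is then nondecreasing. It is not constant, because their supports differ. So $k(\sigma_2)>k(\sigma_1)$.

Second, let $M_I=\sqrt{\alpha\beta}$ and $\epsilon=E_I-M_I$. At $\eta=0$,
\[
\kappa r=m+M_I+\epsilon,\qquad \sigma=(M_I+2m)^2+4m\epsilon .
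\]
Both $r^2$ and $k(\sigma)$ increase strictly in each of $M_I$ and $\epsilon$. By Lorentz invariance of $G$, the density of $\epsilon$ at fixed $M_I>0$ is proportional to
\[
\epsilon^{-1/2}(\epsilon+2M_I)^{-1/2}e^{-2bm\epsilon}\,\Phi(\sigma).
\]
The mixed derivative $\partial_\epsilon\partial_{M_I}$ of its logarithm is
\[
(\epsilon+2M_I)^{-2}+8m(M_I+2m)(\ln\Phi)''(\sigma).
\]
This is positive, because $\Phi$ is the Laplace transform of a positive measure and hence log-convex. The conditional means of $r^2$ and $k$ therefore increase with $M_I$. The atom $M_I=\epsilon=0$ of neutral pairs is the lowest point and preserves this property.

Now decompose
\[
{\rm Cov}(r^2,k)=\big\langle{\rm Cov}(r^2,k\,|\,M_I)\big\rangle
+{\rm Cov}\big(\av{r^2|M_I},\av{k|M_I}\big).
\]
Each term involves two increasing functions of a single variable. By Chebyshev's covariance inequality the first term is strictly positive and the second is nonnegative. Hence
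\begin{equation}
K>0 .
\end{equation}
The radius thus approaches its limit from below. Widely separated pions need more room in rapidity, and a jet of finite length contains relatively fewer of them.

\paragraph{The three-momentum radius.}
Suppose that both $W^\pm$ are of order $\sqrt s$. A boost turns the cut $Y>Y_0$ into $Y>0$, with $W^\pm$ replaced by $W^\pm e^{\mp Y_0}$. For $0\le Y_0\le Y_1=\frac18\ln s$, Eq.~(\ref{count}) therefore shows that the cumulative count is linear in $Y_0$, with slope $-B\int F\,d\Lambda_0$, up to $O(s^{-\delta})$.

Let $V$ be increasing and of order $e^Y$. Integration by parts gives, for $j=1,3$ and $F=1,r^2$,
\begin{equation}
\int_{Y>0}V^{-j}dN_F=B\int F\,d\Lambda_0\int_0^\infty V^{-j}dY+O(s^{-\delta}).
\label{parts}
\end{equation}
The range $Y>Y_1$ contributes only $O(s^{-1/8}\ln s)$. For $V=\cosh Y$ the two rapidity integrals are $\pi/2$ and $\pi/4$. Equation (\ref{Rtdef}) becomes our second result,
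\begin{equation}
\boxed{\ \tilde R^2=\tfrac12R_\infty^2+O(s^{-\delta})\ }
\label{half}
\end{equation}
The variable $\tilde Q$ selects slow pions, which are far in rapidity from the end of the jet. This is why the logarithm disappears.

\paragraph{Neutral and charged pions.}
The neutral measure $\Lambda_0$ is the like-sign one, supported on $r\ge2m/\kappa$, plus an atom at $r=m/\kappa$. Hence $R_\infty$ is strictly smaller for $\pi^0$ pairs. This is the flavour-ordering effect described in Ref.~\cite{ar}, and L3 observed the same inequality \cite{l3}. It requires no electromagnetic interaction, which was the explanation proposed in Ref.~\cite{chen}.

\section{The source radii inside jets of 3-jet events}

We label the jets as in Ref.~\cite{chen}. Jet 1 is the leading quark, jet 2 the mother quark (the one that radiated), and jet 3 the gluon. The angle $\theta_i$ lies between the two jets other than $i$. We keep $\theta_1<\theta_2<\theta_3<\pi$ fixed as the c.m.\ energy $\sqrt s$ grows. The jet energies are proportional to $\sin\theta_i$, so $E_1>E_2>E_3$. Write $S_i=\sin(\theta_i/2)$.

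\paragraph{The two string pieces.}
Each quark is joined to one half of the gluon momentum $p_g$ \cite{sj}. We adopt the usual picture of a hard gluon, in which a single hadron contains the kink. Its momentum is
\[
\tfrac12(\xi+\xi')p_g+xp_q+x'p_{\bar q}.
\]
Given this hadron, the two remaining straight pieces decay according to (\ref{area}).

The joint distribution of $\xi$ and $\xi'$ may be arbitrary and may depend on $s$. We require only that both lie in a fixed closed subinterval of $(0,1)$. The squared mass of the kink hadron is at least $(\xi+\xi')x\,p_g\cdot p_q$. Hence $x=O(1/s)$, and likewise $x'=O(1/s)$.

The momentum planes of the two pieces meet only along the null direction of the gluon. Pions from different pieces thus never have equal momenta. We form pairs within each piece and leave out the kink hadron.

Consider a piece whose ends move along the unit vectors $\mathbf n_\pm$, at an angle $\theta$, and let $S=\sin(\theta/2)$. Its momenta can be written
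\begin{equation}
p=\frac{p^+(1,\mathbf n_+)+p^-(1,\mathbf n_-)}{2S},\qquad p^2=p^+p^- .
\label{basis}
\end{equation}
The condition $Y>0$ says that the pair is closer in angle to $\mathbf n_+$ than to $\mathbf n_-$, so it assigns the pair to the nearest jet. A quark end of energy $E$ has $W^+=2ES[1+O(1/s)]$. A gluon end has $W^+=(1-\xi)E_3S$. All $W^\pm$ are of order $\sqrt s$, so Section 3 applies uniformly.

\paragraph{The invariant radii.}
The count (\ref{count}) is affine in $\ln W^+$. Averaging over $\xi,\xi'$ and adding the two sides of the gluon jet therefore just replaces $\ln W^+$ by its mean. All three jets obey (\ref{law}), with the \emph{same} constants (\ref{const}) as in 2-jet events, and with
\begin{equation}
W_1=2E_1S_2,\qquad W_2=2E_2S_1,\qquad
W_3=\chi\,E_3\sqrt{S_1S_2}.
\label{scales}
\end{equation}
Here $\ln\chi$ is the mean of $\frac12\ln[(1-\xi)(1-\xi')]$, so $\chi<1$. Scales of the form $E\sin(\theta/2)$ are familiar from jet multiplicities \cite{aleph}.

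The difference between two jets is
\begin{equation}
R_i^2-R_j^2=\frac{K\ln(W_i/W_j)}{\ln(W_i/W_0)\ln(W_j/W_0)}+O(s^{-\delta}).
\label{diff}
\end{equation}
From (\ref{scales}), $W_1>W_2$ and $W_1>2W_3$ at all angles. Moreover $W_2/W_3>2\sqrt{S_1}$, which exceeds one when $\theta_1\ge29^\circ$. Since $K>0$, at high enough energy the leading quark jet has the largest radius, and for $\theta_1\ge29^\circ$
\begin{equation}
R_{\rm quark}>R_{\text{m-quark}}>R_{\rm gluon}.
\label{order}
\end{equation}
The differences vanish as $1/\ln^2s$.

\paragraph{The three-momentum radii.}
In the basis (\ref{basis}) the spatial part of $p_1-p_2$ has length $Q\,|e^Y\mathbf n_+-e^{-Y}\mathbf n_-|/2S$. Thus
\[
V(Y)=\sqrt{1+\sinh^2Y/S^2}.
\]
The substitution $\sinh Y=S\tan\varphi$ gives
\begin{equation}
\int_0^\infty V^{-j}dY=S\int_0^{\pi/2}
\frac{\cos^{j-1}\varphi\;d\varphi}{\sqrt{1-\cos^2(\theta/2)\sin^2\varphi}} .
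\label{ell}
\end{equation}
Let $\mathbf K_\theta$ and $\mathbf E_\theta$ be the complete elliptic integrals of modulus $\cos(\theta/2)$. By (\ref{parts}), either end of the piece has
\begin{equation}
\boxed{\ \tilde R^2=R_\infty^2H(\theta)+O(s^{-\delta}),\qquad
H(\theta)=\frac{\mathbf E_\theta-S^2\mathbf K_\theta}{(1-S^2)\,\mathbf K_\theta}\ }
\label{H}
\end{equation}

By (\ref{ell}), $H$ is the mean of $\cos^2\varphi$ under a weight that shifts towards larger $\varphi$ as $\theta$ decreases. So $H$ increases strictly with $\theta$, up to $H(\pi)=1/2$. The limiting ratio to the 2-jet radius is $\sqrt{2H}$, which contains no model parameter. Tabulated elliptic integrals give $0.98$, $0.96$ and $0.91$ at $\theta=120^\circ$, $90^\circ$ and $60^\circ$.

The leading quark jet has $H(\theta_2)$ and the mother-quark jet has $H(\theta_1)$. The gluon jet receives pairs from both pieces, so it has
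\begin{equation}
H_g=\frac{S_1\mathbf K_{\theta_1}H(\theta_1)+S_2\mathbf K_{\theta_2}H(\theta_2)}
{S_1\mathbf K_{\theta_1}+S_2\mathbf K_{\theta_2}} .
\label{Hg}
\end{equation}
In this variable the limiting order is $\tilde R_{\rm quark}>\tilde R_{\rm gluon}>\tilde R_{\text{m-quark}}$. As in Ref.~\cite{chen}, the gluon jet lies below the leading quark jet by an energy-independent amount. The order of the gluon and mother-quark jets is opposite to that reported there.

\section{Conclusion and discussion}

We have derived the high-energy behaviour of the HBT radii of jets from the Lund area law, with errors that fall as a power of the energy. Table 1 summarizes the results.

\begin{table}[ht]
\centering
\caption{The scale $W$ in $R^2=R_\infty^2-K/\ln(W/W_0)$, and the limit of the three-momentum radius, for each kind of jet.}
\medskip
\begin{tabular}{lcc}
\hline
Jet & $W$ & $\tilde R^2/R_\infty^2$\\
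\hline
2-jet events, quark & $\sqrt s$ & $1/2$\\
3-jet events, leading quark & $2E_1S_2$ & $H(\theta_2)$\\
3-jet events, mother quark & $2E_2S_1$ & $H(\theta_1)$\\
3-jet events, gluon & $\chi E_3\sqrt{S_1S_2}$ & $H_g$\\
\hline
\end{tabular}
\end{table}

\begin{itemize}
\item The three-momentum radius is independent of the energy up to power corrections. The constancy seen numerically in Ref.~\cite{chen} is thus a derived property of the string model, with the values given by (\ref{half}), (\ref{H}) and (\ref{Hg}).

\item The invariant radius is not constant. It rises to a finite limit according to (\ref{law}), with $K>0$ for every bounded hadron spectrum with $a\ge0$.

\item Quark and gluon jets lie on one curve $R(W)$ and have the same limit. Their invariant radii differ because the gluon shares its momentum between two string pieces and because the jet scales differ. Their three-momentum radii differ because of the jet angles. A smaller gluon-jet radius therefore does not imply a smaller gluon.

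\item The proofs concern direct pions, longitudinal fragmentation, two-particle exchange and a fixed parton configuration. Transverse momentum, resonance decays and parton showers are not included. Neither are pairs from different string pieces, so we do not address the growth of the whole-event radius from 2-jet to 3-jet events \cite{opal}.

\item The radii are defined by the curvature of $C_2$ at the origin and need not equal Gaussian fit parameters. The constants (\ref{const}) are given as integrals and have not been evaluated numerically, and the exponent $\delta$ has not been optimized. We therefore make no numerical comparison with the radii tabulated in Ref.~\cite{chen}.
\end{itemize}

\end{document}
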